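\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Manifolds with entire Grauert tube are rationally elliptic by the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen proved that a compact simply connected Riemannian manifold with entire Grauert tube is rationally elliptic. We give a short proof that starts from the definition of the adapted complex structure. One application of the Schwarz--Pick lemma to a scalar function shows that the exponential map is $1$-Lipschitz on the whole tangent space. Gromov's estimate then gives polynomial growth of the loop space homology over every field.
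\end{abstract}

\section{Introduction}

A compact simply connected manifold $M$ is \emph{rationally elliptic} if $\pi_*(M)\otimes\mathbb{Q}$ has finite dimension. Curvature is expected to force this property, according to a conjecture of Bott, Grove and Halperin \cite{BB,GH}.

\medskip
Conjecture: Among compact simply connected manifolds, only the rationally elliptic ones can carry a metric of nonnegative sectional curvature.
\medskip

Rational ellipticity is known in the presence of enough symmetry, for instance in cohomogeneity at most one \cite{GH2}. Chen \cite{C} obtained it from a complex analytic hypothesis instead. The purpose of this paper is to give a simpler proof of his theorem, including its version for arbitrary coefficients.

\begin{thm}[Chen]\label{main}
Suppose that the compact simply connected real analytic Riemannian manifold $(M,g)$, of dimension $n$, has entire Grauert tube. Then there is a constant $c$ such that
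\begin{equation}\label{betti}
\sum_{j=0}^{k-1}\dim H_j(\Omega M,F)\le c\,k^n
\end{equation}
for every field $F$ and every $k\ge1$, where $\Omega M$ is the based loop space. In particular, $M$ is rationally elliptic.
\end{thm}

Here \emph{entire Grauert tube} means that $TM$ carries a complex structure, compatible with its smooth structure, for which the map
$$\phi_\gamma:\C\to TM,\qquad \phi_\gamma(\sigma+i\tau)=\tau\gamma'(\sigma),$$
is holomorphic for every geodesic $\gamma$. Such a structure is called \emph{adapted}. (Requiring holomorphy only for $\tau\neq0$ gives the same notion, by continuity.) For a compact real analytic Riemannian manifold, an adapted structure always exists near the zero section and is unique \cite{GS,LS,Sz}. If it exists on all of $TM$, the sectional curvature is nonnegative \cite{LS}, so Theorem \ref{main} is a case of the conjecture.

We deduce Theorem \ref{main} from the following statement.

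\begin{thm}\label{lip}
If a compact Riemannian manifold $M$ has entire Grauert tube, then $\|d(\exp_x)_v\|\le1$ for all $x\in M$ and all $v\in T_xM$.
\end{thm}

Nonnegative curvature gives this bound up to the first conjugate point, by the Rauch comparison theorem. The content of Theorem \ref{lip} is that the bound persists afterwards.

The closest earlier works are Chen's paper and that of Ni \cite{N}, who treated tubes of finite radius and recovered \eqref{betti} in the limit. Su\'arez-Serrato \cite{SS} derived zero topological entropy from Chen's estimate, and rational ellipticity again from that. Chen and Ni both start from the matrix valued function of Lempert and Sz\H{o}ke \cite{LS}. They quote its holomorphy off the real axis, which rests on the K\"ahler geometry of the tube. They then represent its negative inverse by a matrix of measures using Fatou's theorem, locate the support of these measures, compute the atom at the origin, and pass to determinants. Theorem \ref{lip} is implicit in the matrix inequality that they reach before the last step.

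Our proof uses neither the K\"ahler structure nor an integral representation, and it quotes no result about Grauert tubes. We allow the matrix function to have poles anywhere and look at a single diagonal entry $h$. Its imaginary part is positive on the upper half plane away from a discrete set, which by itself excludes poles there. The Schwarz--Pick lemma at the two points $i\tau$ and $t+i\tau$ then gives Theorem \ref{lip} as $\tau\to0$.

The ingredients of Section 2 are due to Lempert and Sz\H{o}ke: the extension of Jacobi fields, the matrix function, and the continuity argument for positivity. The use of the inverse matrix and the plan of counting geodesics are Chen's, and the Wronskian computation is as in \cite[Proposition 2.5]{N}. We prove in full what we need of these. The limit taken in Section 3 is an instance of Julia's boundary form of the Schwarz lemma. Besides textbook material, we quote only two general topological facts, Theorems \ref{gromov} and \ref{elliptic}, which the earlier proofs also use.

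\section{Jacobi fields and the adapted complex structure}

In this section $M$ is compact with entire Grauert tube. We write $X$ for the complex manifold $TM$, identify $M$ with the zero section, and regard the tangent spaces of $X$ as complex vector spaces. Let $\C^+$ denote the open upper half plane.

A chart of $M$ induces a real chart of $TM$, in which
\begin{equation}\label{chart}
\phi_\gamma(\sigma+i\tau)=(\gamma(\sigma),\tau\dot\gamma(\sigma)),
\end{equation}
the dot denoting the ordinary derivative of the components. The Cauchy--Riemann equation $\partial_\tau\phi_\gamma=i\,\partial_\sigma\phi_\gamma$ at the origin says that $i\cdot(v,0)=(0,v)$, where $v=\dot\gamma(0)$ is arbitrary. Hence \emph{a real basis of $T_pM$ is a complex basis of $T_pX$}, for every $p\in M$.

\begin{lem}\label{extend}
Every Jacobi field $J$ along a geodesic $\gamma$ extends from $\R$ to a holomorphic section $\hat J$ of $\phi_\gamma^*TX$ over $\C$, which depends $\R$-linearly on $J$. If $\hat J$ vanishes at a nonreal point, then $J=0$.
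\end{lem}

\begin{proof}
Let $\gamma_s$ be a variation of $\gamma$ through geodesics with variation field $J$, and put $\hat J(z)=\partial_s|_{s=0}\,\phi_{\gamma_s}(z)$. This is holomorphic in $z$, because $\partial_s$ commutes with $\partial_{\bar z}$ in any holomorphic chart of $X$. By \eqref{chart},
$$\hat J(\sigma+i\tau)=(J(\sigma),\tau\dot J(\sigma)).$$
So $\hat J$ depends only on $J$, is linear in $J$, and equals $J$ on $\R$. If it vanishes at a point with $\tau\ne0$, then $J(\sigma)=\dot J(\sigma)=0$, and therefore $J=0$.
\end{proof}

Fix a unit speed geodesic $\gamma$ and a parallel orthonormal frame along it. In this frame the Jacobi equation is $Y''+K(t)Y=0$, with $K(t)$ a symmetric $n\times n$ matrix. Let $A$ and $B$ be the matrix solutions with
$$A(0)=0,\quad A'(0)=\Id,\qquad B(0)=\Id,\quad B'(0)=0.$$
Extending their columns by Lemma \ref{extend}, we obtain complex linear maps
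$$\hat A(z),\ \hat B(z):\C^n\to T_{\phi_\gamma(z)}X$$
that are holomorphic in $z\in\C$. For real $t$ the frame is a complex basis of $T_{\gamma(t)}X$, in which these maps have the matrices $A(t)$ and $B(t)$. Since $A(t)$ is invertible for small $t\neq0$, the set $P\subset\C$ where $\hat A$ is not invertible is closed and discrete. Thus
$$G(z)=-\hat A(z)^{-1}\hat B(z)$$
is a meromorphic $n\times n$ matrix on $\C$. It is holomorphic off $P$, and on $\R\setminus P$ it is the real matrix $-A^{-1}B$. From $A(t)=t\,\Id+O(t^3)$ and $B(t)=\Id+O(t^2)$ we read off its Laurent expansion at the origin:
\begin{equation}\label{pole}
G(z)=-\frac1z\,\Id+O(z).
\end{equation}

\begin{lem}\label{matrix}
On $\R\setminus P$ we have $G'=(A^TA)^{-1}$. On $\C^+\setminus P$ the entrywise imaginary part $\im G$ is symmetric and positive definite.
\end{lem}

\begin{proof}
As $K$ is symmetric, the Wronskian $(Y')^TZ-Y^TZ'$ of two solutions is constant. Hence $(A')^TA=A^TA'$ and $(A')^TB-A^TB'=\Id$. Substituting $B=-AG$ in the second identity and using the first gives $A^TA\,G'=\Id$.

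In particular $G'$ is symmetric on $\R\setminus P$, so the meromorphic matrix $G-G^T$ is constant. By \eqref{pole} it is zero.

Let $z\in\C^+\setminus P$, and suppose that $(\im G(z))a=0$ with $a\in\R^n$. Then $b=G(z)a$ is real and $\hat A(z)b+\hat B(z)a=0$. By Lemma \ref{extend} the Jacobi field $Ab+Ba$ is zero, and so is its initial value $a$. Thus the symmetric matrix $\im G$ is nonsingular on the connected set $\C^+\setminus P$. By \eqref{pole} it is positive definite at $i\tau$ for small $\tau>0$, hence on the whole set.
\end{proof}

\section{Growth rate of Jacobi fields and counting functions}

In this section we prove the two theorems of the introduction. Recall the Schwarz--Pick lemma: a holomorphic map $h:\C^+\to\C^+$ does not increase hyperbolic distance, that is,
\begin{equation}\label{pick}
\frac{|h(z)-h(w)|^2}{\im h(z)\,\im h(w)}\le\frac{|z-w|^2}{\im z\,\im w},\qquad z,w\in\C^+.
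\end{equation}

\begin{proof}[Proof of Theorem \ref{lip}]
Keep the notation of Section 2. For a unit vector $a\in\R^n$, consider the meromorphic function
$$h(z)=a^TG(z)a.$$
By Lemma \ref{matrix}, $\im h>0$ on $\C^+\setminus P$. Near a pole the imaginary part of a meromorphic function takes both signs, so $h$ has no pole in $\C^+$. By continuity and the open mapping theorem, $h$ maps all of $\C^+$ into $\C^+$.

Let $t\in\R\setminus P$ and $\tau>0$. With $z=t+i\tau$ and $w=i\tau$, inequality \eqref{pick} becomes
\begin{equation}\label{key}
\bigl|\tau h(t+i\tau)-\tau h(i\tau)\bigr|^2\le t^2\cdot\frac{\im h(t+i\tau)}{\tau}\cdot\tau\im h(i\tau).
\end{equation}
Now let $\tau\to0$. By \eqref{pole}, $\tau h(i\tau)\to i$. Near $t$ the function $h$ is holomorphic and real on the real axis, so $\tau h(t+i\tau)\to0$ and $\tau^{-1}\im h(t+i\tau)\to h'(t)$. Therefore
$$1\le t^2h'(t)=t^2\,a^T\bigl(A(t)^TA(t)\bigr)^{-1}a.$$
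Since $a$ is arbitrary, every eigenvalue of $A(t)^TA(t)$ is at most $t^2$. In other words $\|A(t)\|\le|t|$, and by continuity this holds for all real $t$. For $x=\gamma(0)$ and $t\neq0$, the differential of $\exp_x$ at $t\gamma'(0)$ has the matrix $A(t)/t$, while at the origin it is the identity. As $\gamma$ is arbitrary, the theorem follows.
\end{proof}

For $x,y\in M$, let $n_T(x,y)$ be the number of vectors $v\in T_xM$ with $|v|\le T$ and $\exp_xv=y$. The next two results are classical and involve no hypothesis on the metric. For the first, see \cite{Gr} and \cite[Theorem 5.10 and (5.3)]{P}. For the second, see \cite[\S33]{FHT}, or \cite[p.~110 and Proposition 5.6]{P}.

\begin{thm}[Gromov]\label{gromov}
Given a compact simply connected Riemannian manifold $M$ and $x\in M$, there is $C>0$ such that
$$\sum_{j=0}^{k-1}\dim H_j(\Omega M,F)\le n_{Ck}(x,y)$$
for every field $F$, every $k\ge1$ and every regular value $y$ of $\exp_x$.
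\end{thm}

\begin{thm}[F\'elix--Halperin]\label{elliptic}
A compact simply connected manifold $M$ is rationally elliptic if $\sum_{j<k}\dim H_j(\Omega M,\mathbb{Q})$ is bounded by a polynomial in $k$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in M$. By Sard's theorem, the inequality of Theorem \ref{gromov} holds for almost every $y$. Integrate it over $M$, then apply the area formula and Theorem \ref{lip}:
\begin{align*}
\Vol(M)\sum_{j=0}^{k-1}\dim H_j(\Omega M,F)&\le\int_M n_{Ck}(x,y)\,dy\\
&=\int_{|v|\le Ck}\bigl|\det d(\exp_x)_v\bigr|\,dv\ \le\ \omega_n(Ck)^n,
\end{align*}
where $\omega_n$ is the volume of the unit ball in $\R^n$. This is \eqref{betti}. Taking $F=\mathbb{Q}$, we conclude from Theorem \ref{elliptic} that $M$ is rationally elliptic.
\end{proof}

\begin{rem}
The same argument gives the Jacobi field bound behind Ni's estimate \cite{N}. Suppose that the adapted complex structure exists only on $\{|v|<R\}$. Then Section 2 applies on the strip $|\im z|<R$, and $h$ maps $\{0<\im z<R\}$ into $\C^+$. Identify the latter strip with $\C^+$ by $z\mapsto e^{\pi z/R}$. The factor $t^2$ in \eqref{key} is then replaced by $4\tau^2\sinh^2(\pi t/2R)/\sin^2(\pi\tau/R)$, and letting $\tau\to0$ gives
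$$\|A(t)\|\le\frac{2R}{\pi}\sinh\frac{\pi|t|}{2R},\qquad t\in\R.$$
\end{rem}

We close by looking at the proof of Theorem \ref{lip} in the two constant curvature examples of \cite{C}. Take $a$ orthogonal to $\gamma'$.

Case 1: On a flat torus, $h(z)=-1/z$. This is an automorphism of $\C^+$, so \eqref{pick} is an equality. Correspondingly, $\exp_x$ is a local isometry.

Case 2: On the unit sphere, $h(z)=-\cot z$, and the inequality $t^2h'(t)\ge1$ is $|\sin t|\le|t|$.

\end{document}
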